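# Wulff symmetry for Finsler Monge–Ampère equations with arbitrary anisotropy and measurable nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi and Salani proved Wulff symmetry for the overdetermined problem for $M_Hu=1$, when $H$ is a norm with $H^2\in C^2_+$. We prove it for $M_Hu=f(u)\,g(H(\nabla u))$, where $f$ and $g$ are merely measurable and $H$ is the support function of an arbitrary convex body containing the origin in its interior. The same proof gives a Gidas–Ni–Nirenberg theorem on Wulff shapes. We also obtain a stability estimate with the optimal linear rate and a constant depending only on the dimension. Finally, we show that the product structure cannot be dropped: symmetry fails for some equation $M_Hu=F(u,H(\nabla u))$ in $\mathbb R^3$.

## 1. Introduction

Let $n\ge2$, and let $W\subset\mathbb R^n$ be a compact convex set with $0$ in its interior. Put
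$$H(\xi)=\max_{x\in W}x\cdot\xi,\qquad H^\circ(x)=\min\{r\ge0:x\in rW\},\qquad E=\tfrac12H^2,\qquad B_H(c)=\{H<c\}.$$
Every norm is of the form $H$, but we do not assume that $H$ is even, differentiable or strictly convex. A *Wulff shape* is a set $x_0+rW$ with $r>0$. The Finsler Monge–Ampère operator is formally $M_Hu=\det\nabla\big(\nabla E(\nabla u)\big)$. Throughout,
$$\Omega\text{ is bounded, open and convex},\quad u\in C(\overline\Omega)\text{ is convex},\quad u=0\text{ on }\partial\Omega,\quad u\not\equiv0. \tag{1.1}$$

### Previous results

For the Euclidean norm, Brandolini, Nitsch, Salani and Trombetti extended Serrin's theorem [14] to Hessian equations with constant right-hand side [1], and proved stability in the Monge–Ampère case [2]. Recent variants are due to Zhao and Jiang [16]. In the Euclidean setting, sufficiently regular nonlinearities can be treated by moving planes [6, 10, 14, 15]. That method is unavailable for a general $H$.

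The best known anisotropic Monge–Ampère result is the following.

**Theorem (Cianchi–Salani [4]).** *Let $H$ be a norm with $H^2\in C^2_+(\mathbb R^n\setminus\{0\})$. If $u$ satisfies (1.1), is an Alexandrov solution of $M_Hu=1$, and $\nabla u(\Omega)=B_H(c)$, then $\overline\Omega=x_0+cW$ and $u=\frac12(H^\circ(x-x_0)^2-c^2)$ for some $x_0$.*

Liang and Liu [11] have since treated the anisotropic $k$-Hessian equations for $k<n$. They allow non-even $H$, but require $H$ to be $C^3$ and strongly convex, and the right-hand side to be constant.

Collins and Firester [5] study free boundary Monge–Ampère equations with prescribed gradient image. They prove uniqueness up to translation for $\det D^2u=(-u)^k$, and conditional uniqueness results based on log-concavity of a primitive of the nonlinearity. Uniqueness gives symmetry where it applies, but this route needs concavity and an absolutely continuous target measure.

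For Finsler Laplacians and $p$-Laplacians, see [9] for rough domains, [18] for stability, and [7] for the Dirichlet problem with a class of discontinuous nonlinearities.

### Weak solutions

Let $\mu_H(A)=|\partial E(A)|$ be the Monge–Ampère measure of $E$. Let $\Phi\ge0$ be a Borel function on $\Omega$. Following Brenier [3], we call $u$ a *weak solution* of $M_Hu=\Phi$ if
$$\int_\Omega\zeta(\nabla u)\,\Phi\,dx=\int_{\partial u(\Omega)}\zeta\,d\mu_H\qquad\text{for every Borel }\zeta\ge0. \tag{1.2}$$

Every Alexandrov solution in the sense of [4] is a weak solution. Indeed, suppose $|\partial E(\partial u(\omega))|=\int_\omega\Phi$ for all Borel $\omega\subset\Omega$. Let $N$ be the null set where $u$ is not differentiable. For a Borel set $A$, put $\omega=\{x\in\Omega\setminus N:\nabla u(x)\in A\}$. Then
$$\partial u(\omega)\subset A\cap\partial u(\Omega)\subset\partial u(\omega\cup N),$$
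which gives (1.2) for $\zeta=\mathbf 1_A$, and hence for all $\zeta$. Moreover, $\frac12((H^\circ)^2-c^2)$ is a weak solution of $M_Hu=1$ for every $H$, including crystalline ones (see Section 2).

### New results

We consider
$$M_Hu=f(u)\,g(H(\nabla u)), \tag{1.3}$$
where $f:(-\infty,0)\to[0,\infty)$ and $g:[0,\infty)\to[0,\infty)$ are Borel functions and $g>0$ on $(0,\infty)$. Set
$$G(s)=\int_0^s\frac{r^n}{g(r)}\,dr\in[0,\infty].$$

**Theorem 1 (symmetry).** *Let $u$ satisfy (1.1) and be a weak solution of (1.3) with*
$$\int_\Omega f(u)H(\nabla u)\,dx<\infty. \tag{1.4}$$
*Assume one of the following:*

*(a) $B_H(c)\subset\partial u(\Omega)\subset\overline{B_H(c)}$ for some $c\in(0,\infty]$;*

*(b) $\overline\Omega$ is a Wulff shape.*

*Then there are $x_0\in\mathbb R^n$, $R>0$ and a nondecreasing function $U$ such that*
$$\overline\Omega=x_0+RW,\qquad u(x)=U\big(H^\circ(x-x_0)\big).$$
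*If $f\equiv g\equiv1$, then $U(r)=\frac12(r^2-R^2)$, and $R=c$ in case (a).*

By (3.4) below, condition (1.4) is automatic if $f$ is integrable on $(\min u,0)$. It is also automatic in case (a) if $G(c)<\infty$. In particular, the overdetermined problem for $M_Hu=f(u)$ with $c<\infty$ requires no hypothesis on $H$ or on the Borel function $f\ge0$.

The theorem of [4] is case (a) with $f\equiv g\equiv1$ and $H$ an even $C^2_+$ anisotropy. Case (b) is the analogue of the Gidas–Ni–Nirenberg theorem [10].

For stability, let $v$ satisfy $|vW|=|\Omega|$ and define the Fraenkel asymmetry
$$\mathcal A(\Omega)=\min_{x}\frac{|\Omega\,\triangle\,(x+vW)|}{|\Omega|}.$$

**Theorem 2 (stability).** *Let $u$ satisfy (1.1) and be a weak solution of (1.3) with*
$$B_H(c_1)\subset\partial u(\Omega)\subset\overline{B_H(c_2)},\qquad 0<c_1\le c_2<\infty.$$
*Assume that $G(s)/s$ is finite and nondecreasing on $(0,c_2]$. Then*
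$$\mathcal A(\Omega)\le C_n\Big(1-\frac{G(c_1)}{G(c_2)}\Big),$$
*where $C_n$ depends only on $n$. In particular, for $M_Hu=f(u)$ we have $\mathcal A(\Omega)\le(n+1)C_n(1-c_1/c_2)$, uniformly in $H$ and $f$.*

The linear rate is optimal. Take $H$ Euclidean, $\lambda>1$ and
$$u=\tfrac12(\lambda x_1^2+\lambda^{-1}x_2^2+x_3^2+\dots+x_n^2-1).$$
Then $\det D^2u=1$ and $c_1/c_2=1/\lambda$, while $\mathcal A(\Omega)$ is comparable to $\lambda-1$ as $\lambda\downarrow1$.

**Theorem 3 (failure without the product structure).** *There are a polytope $W\subset\mathbb R^3$, a continuous function $F:\mathbb R^2\to(0,\infty)$, and a weak solution $u$ of $M_Hu=F(u,H(\nabla u))$ satisfying (1.1) and (a) with $c=2$, such that $\overline\Omega$ is not a Wulff shape. The function $F$ is $C^\infty$ away from the single point $(\min u,0)$.*

The anisotropy in Theorem 3 is neither even nor smooth. We do not know whether such an example exists for a smooth norm.

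Theorems 1 and 2 follow from one identity, Proposition 6, which writes a boundary term as the sum of two nonnegative interior terms. No regularity theory is used. The idea of applying an isoperimetric inequality to every level set goes back to Lions [12]; see also [7]. One-sided derivatives of the support functions of sublevel sets are also used in [17], to compute the ordinary Monge–Ampère measure.

## 2. Convex geometry

Let $\Sigma=\{H=1\}$. We write $\xi\neq0$ as $\xi=s\theta$, with $s=H(\xi)$ and $\theta\in\Sigma$. A convex body is a compact convex set with nonempty interior. For a convex body $K$, with support function $h_K$ and outer unit normal $\nu$, define a measure $S_K$ on $\Sigma$ by
$$\int_\Sigma\eta\,dS_K=\frac1{n|W|}\int_{\partial K}\eta\Big(\frac{\nu}{H(\nu)}\Big)H(\nu)\,d\mathcal H^{n-1}.$$
This is a renormalized surface area measure. Put
$$\sigma=S_W,\qquad v(K)=\Big(\frac{|K|}{|W|}\Big)^{1/n},\qquad w(K)=\int h_K\,d\sigma,\qquad P(K)=S_K(\Sigma).$$

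We use the following classical facts [13, §§4.2, 5.1, 7.2]. The measure $S_K$ depends weakly continuously on $K$, is not concentrated on a linear hyperplane, and satisfies
$$\int\theta\,dS_K=0,\qquad\int h_K\,dS_K=v(K)^n. \tag{2.1}$$
In particular, $\sigma$ is a probability measure. The functionals $v,w,P$ are continuous, monotone and translation invariant. Minkowski's first inequality states that
$$\int h_L\,dS_K\ge v(K)^{n-1}v(L),$$
with equality only if $K$ and $L$ are homothetic. Taking either body to be $W$ gives
$$w(K)\ge v(K),\qquad P(K)\ge v(K)^{n-1}. \tag{2.2}$$
Therefore the deficit
$$\delta(K):=w(K)-\frac{v(K)^n}{P(K)}=\big(w(K)-v(K)\big)+v(K)\Big(1-\frac{v(K)^{n-1}}{P(K)}\Big) \tag{2.3}$$
is a sum of two nonnegative terms. It vanishes only for Wulff shapes.

The Legendre conjugate of $E$ is $E^*=\frac12(H^\circ)^2$, and $x\in\partial E(\xi)$ if and only if $\xi\in\partial E^*(x)$. Hence $\mu_H$ is the image of Lebesgue measure under $\nabla E^*$. This shows that $E^*-c^2/2$ is a weak solution of $M_Hu=1$ in $\{H^\circ<c\}$.

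Write $x=sy$ with $y\in\partial W$. Then $dx=s^{n-1}H(\nu(y))\,ds\,d\mathcal H^{n-1}(y)$, and $\nabla E^*(x)=s\nu(y)/H(\nu(y))$ almost everywhere. Thus
$$\int\zeta\,d\mu_H=n|W|\int_\Sigma\int_0^\infty\zeta(s\theta)\,s^{n-1}\,ds\,d\sigma(\theta). \tag{2.4}$$

## 3. The equation in terms of sublevel sets

Assume (1.1). Then $u<0$ in $\Omega$. Let $m=\min u$, and for $m\le t\le0$ put
$$K_t=\{x\in\overline\Omega:u(x)\le t\},\qquad h_t=h_{K_t}.$$
For each $\theta\in\Sigma$, the function $t\mapsto h_t(\theta)$ is nondecreasing, and it is concave because $u$ is convex. It is therefore continuous on $(m,0]$. It is also continuous at $m$, since $K_m=\bigcap_{t>m}K_t$. In particular, $t\mapsto K_t$ is continuous in the Hausdorff metric.

For $t\in(m,0]$, let $p_t(\theta)$ be the left derivative of $h_t(\theta)$ in $t$, and put
$$\rho_t(\theta)=1/p_t(\theta)\in(0,\infty].$$
The function $p$ is jointly Borel and nonincreasing in $t$, and
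$$h_0=h_t+\int_t^0p_\tau\,d\tau\qquad\text{everywhere on }\Sigma. \tag{3.1}$$
For $m<t<0$, concavity gives
$$0<\frac{h_0-h_t}{|t|}\le p_t\le\frac{h_t-h_m}{t-m}.$$

**Lemma 4.** *Let $t\in(m,0]$, $\theta\in\Sigma$ and $s>0$.*

*(i) If $s<\rho_t(\theta)$, then $s\theta\in\partial u(\Omega)$, and $u(x)<t$ whenever $x\in\Omega$ and $s\theta\in\partial u(x)$.*

*(ii) If $s>\rho_t(\theta)$, then $u(x)\ge t$ whenever $x\in\Omega$ and $s\theta\in\partial u(x)$.*

*Consequently,*
$$B_H(c_1)\subset\partial u(\Omega)\subset\overline{B_H(c_2)}\iff c_1\le\rho_0\le c_2\ \text{ everywhere on }\Sigma. \tag{3.2}$$

*Proof.* Let $\Lambda(\tau)=sh_\tau(\theta)-\tau$. Every $x\in\overline\Omega$ satisfies $s\theta\cdot x-u(x)\le\Lambda(u(x))$. Conversely, a point $x\in K_\tau$ with $\theta\cdot x=h_\tau(\theta)$ satisfies $s\theta\cdot x-u(x)\ge\Lambda(\tau)$. So if $x$ maximizes $s\theta\cdot x-u(x)$ on $\overline\Omega$, then $u(x)$ maximizes $\Lambda$ on $[m,0]$. Such a maximizer exists, and a point $x\in\Omega$ is one exactly when $s\theta\in\partial u(x)$.

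The concave function $\Lambda$ has left derivative $sp_t(\theta)-1$ at $t$. In case (i) this is negative, so all maximizers of $\Lambda$ lie in $[m,t)$. In case (ii) it is positive, so they all lie in $[t,0]$. This proves (i) and (ii). Taking $t=0$ gives (3.2). ∎

**Lemma 5.** *If $u$ is a weak solution of (1.3), then for every $t\in(m,0]$ and every Borel $\eta\ge0$ on $\Sigma$,*
$$\int_\Sigma\eta\,G(\rho_t)\,d\sigma=\int_m^tf(\tau)\int_\Sigma\eta\,dS_{K_\tau}\,d\tau. \tag{3.3}$$

*Proof.* Use in (1.2) the two test functions
$$\zeta_1(s\theta)=\eta(\theta)\frac{s}{g(s)}\mathbf 1_{\{s<\rho_t(\theta)\}},\qquad\zeta_2(s\theta)=\eta(\theta)\frac{s}{g(s)}\mathbf 1_{\{s\le\rho_t(\theta)\}},$$
both defined to be $0$ at the origin. By (2.4), they agree $\mu_H$-almost everywhere. By Lemma 4(i) and (2.4), the right side of (1.2) equals $n|W|\int\eta\,G(\rho_t)\,d\sigma$ for both.

By Lemma 4, the integral
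$$I=\int_{\{u<t,\ \nabla u\ne0\}}\eta\Big(\frac{\nabla u}{H(\nabla u)}\Big)H(\nabla u)f(u)\,dx$$
lies between the two left sides of (1.2). Hence $I=n|W|\int\eta\,G(\rho_t)\,d\sigma$.

The function $u$ is locally Lipschitz. For almost every $\tau\in(m,0)$, it is differentiable $\mathcal H^{n-1}$-almost everywhere on $\{u=\tau\}=\partial K_\tau$, with $\nabla u/|\nabla u|=\nu$. The coarea formula therefore shows that $I$ is $n|W|$ times the right side of (3.3). ∎

Taking $\eta=1$, we obtain
$$a(t):=\int_\Sigma G(\rho_t)\,d\sigma=\int_m^tf(\tau)P(K_\tau)\,d\tau=\frac1{n|W|}\int_{\{u<t\}}f(u)H(\nabla u)\,dx. \tag{3.4}$$
Thus (1.4) says that $a(0)<\infty$. In that case $a$ is absolutely continuous and nondecreasing on $[m,0]$, with $a(m)=0$. Since $\rho_t>0$, we have $a(t)>0$ for $t>m$.

## 4. The main identity and the proof of Theorem 1

Let $u$ be a weak solution of (1.3) satisfying (1.4). For $m<t<0$ define
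$$J(t)=\int p_t\,\big(a(t)-G(\rho_t)\big)\,d\sigma.$$
Since $\sigma$ is a probability measure,
$$J(t)=\frac12\iint\big(G(\rho_t(\theta))-G(\rho_t(\theta'))\big)\Big(\frac1{\rho_t(\theta')}-\frac1{\rho_t(\theta)}\Big)\,d\sigma(\theta)\,d\sigma(\theta').$$
The function $G$ is strictly increasing where it is finite, and $G(\rho_t)$ is finite $\sigma$-a.e. Hence $J(t)\ge0$, with equality only if $\rho_t$ is constant $\sigma$-a.e.

Define also the boundary term
$$Q=\int h_0\,\big(a(0)-G(\rho_0)\big)\,d\sigma.$$
By (2.1) and (3.3), both $\sigma$ and $G(\rho_0)\sigma$ annihilate linear functions. Therefore
$$Q=\int(h_0-b-x\cdot\theta)\big(a(0)-G(\rho_0)\big)\,d\sigma\qquad\text{for all }b\in\mathbb R,\ x\in\mathbb R^n. \tag{4.1}$$

**Proposition 6.** *We have*
$$Q=\int_m^0\delta(K_t)\,da(t)+\int_m^0J(t)\,dt. \tag{4.2}$$

*Proof.* Both sides are translation invariant, so we may assume $0\in K_m$. Then $h_t\ge0$ for all $t$. Apply (3.3) at level $0$ with $\eta=h_0$, and then use (3.1), (2.1) and Tonelli's theorem:
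$$\int h_0\,G(\rho_0)\,d\sigma=\int_m^0f(t)\,v(K_t)^n\,dt+\int_m^0\Big(\int_m^\tau f(t)\int p_\tau\,dS_{K_t}\,dt\Big)d\tau.$$
Now use $da=f(t)P(K_t)\,dt$ in the first term, and (3.3) at level $\tau$ with $\eta=p_\tau$ in the second. This gives
$$\int h_0\,G(\rho_0)\,d\sigma=\int_m^0\frac{v(K_t)^n}{P(K_t)}\,da(t)+\int_m^0\!\int p_\tau\,G(\rho_\tau)\,d\sigma\,d\tau.$$
On the other hand, integrating (3.1) against $d\sigma\,da(t)$ gives
$$a(0)\int h_0\,d\sigma=\int_m^0w(K_t)\,da(t)+\int_m^0\!\int p_\tau\,a(\tau)\,d\sigma\,d\tau.$$
All terms in these two identities are nonnegative, and the left sides are finite. Subtracting yields (4.2). ∎

### Proof of Theorem 1

In case (a), $\rho_0\equiv c$ by (3.2), so $G(\rho_0)\equiv a(0)$. In case (b), $h_0=b+x\cdot\theta$ on $\Sigma$ for some $b$ and $x$. In both cases $Q=0$ by (4.1), so both terms on the right of (4.2) vanish. Put $r(t)=w(K_t)$.

*Step 1: the consequence of $J=0$.* For almost every $t$, the function $p_t$ is constant $\sigma$-a.e., and by (3.1) this constant is $r'(t)$. Thus
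$$G(1/r'(t))=a(t)\qquad\text{for a.e. }t. \tag{4.3}$$
By Fubini's theorem, for $\sigma$-a.e. $\theta$ the difference $h_t(\theta)-r(t)$ does not depend on $t$.

*Step 2: a common centre.* Let $Z$ be the support of $da$ in $(m,0]$. Since $t\mapsto\delta(K_t)$ is continuous, $K_t$ is a Wulff shape for every $t\in Z$. Since $a(t)>0$ for $t>m$, we have $\inf Z=m$.

Translate so that one of these Wulff shapes is a dilate of $W$. Step 1 then gives $h_t=r(t)$ $\sigma$-a.e., for every $t$. If some $K_t$ equals $x+bW$, then $b=w(K_t)=r(t)$. Hence $x\cdot\theta=0$ $\sigma$-a.e., and so $x=0$. Thus $K_t=r(t)W$ whenever $K_t$ is a Wulff shape.

*Step 3: levels outside $Z$.* This step is needed only if $f$ vanishes a.e. on some interval. Let $t\in(m,0]\setminus Z$. It suffices to prove $K_t\supset r(t)W$, because $v(K_t)\le r(t)$ by (2.2) then forces equality.

Let $t_1$ be the largest point of $Z$ below $t$, and let $t_2$ be the smallest point of $Z\cup\{0\}$ in $[t,0]$. On $[t_1,t_2]$ the function $a$ is constant, so $r$ is affine there by (4.3).

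If $K_{t_2}$ is a Wulff shape, then $K_{t_i}=r(t_i)W$ for $i=1,2$, and convexity of $u$ gives $K_t\supset r(t)W$.

Otherwise $t_2=0$ and we are in case (a). Then $a=G(c)$ on $[t_1,0]$, so $r'=1/c$ there. Since $p_\tau\ge p_0=1/c$ on all of $\Sigma$,
$$h_t\ge r(t_1)+(t-t_1)/c=r(t)\qquad\text{on }\Sigma.$$
Again $K_t\supset r(t)W$.

We have shown that $K_t=r(t)W$ for all $t\in(m,0]$. This is the asserted symmetry, with $R=r(0)$.

*Step 4: the case $f\equiv g\equiv1$.* Now $\rho_t\equiv1/r'(t)$, where $r'$ is the left derivative. Test (1.2) with the indicator functions of $\{H<\rho_t\}$ and $\{H\le\rho_t\}$. Lemma 4 and (2.4) give $|K_t|=|W|\rho_t^n$, that is, $rr'=1$. Testing with $\mathbf 1_{\{0\}}$ gives $|K_m|=0$, so $r(m)=0$. Hence $r(t)^2=2(t-m)$ and $u=\frac12((H^\circ)^2-R^2)$. In case (a), $R=\rho_0=c$. ∎

## 5. Proof of Theorem 2

In this section $C$ denotes positive constants depending only on $n$. We use the quantitative Wulff inequality of Figalli, Maggi and Pratelli [8, Theorem 1.1]. It holds for every $W$, symmetric or not, and in our notation it reads
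$$P(K)\ge v(K)^{n-1}\big(1+\mathcal A(K)^2/C\big). \tag{5.1}$$
For a convex body $K$, put
$$X(K)=\min_{b\in\mathbb R,\ x\in\mathbb R^n}\int|h_K-b-x\cdot\theta|\,d\sigma.$$

**Lemma 7.** $X(K)\le C\sqrt{w(K)\,\delta(K)}$.

*Proof.* Write $v,w,\delta,\mathcal A$ for the values at $K$. Translate $K$ so that $L=K\cap vW$ has volume $(1-\mathcal A/2)|K|$. By (2.2), $w(L)\ge v(L)\ge v(1-\mathcal A/2)$. Since $|h_K-v|\le(h_K-h_L)+(v-h_L)$ on $\Sigma$,
$$X(K)\le w+v-2w(L)\le(w-v)+v\mathcal A.$$
By (2.3), (5.1) and $\mathcal A\le2$, we have $w-v\le\delta$ and $v\mathcal A^2\le C\delta$. Since $0\le v\le w$, both terms are at most $C\sqrt{w\delta}$. ∎

Let $u$ be as in Theorem 2, and set
$$\Gamma=G(c_2),\qquad\varepsilon=1-G(c_1)/\Gamma,\qquad R=w(K_0),\qquad X=X(K_0).$$
By (3.2), both $G(\rho_0)$ and its mean $a(0)$ lie in $[(1-\varepsilon)\Gamma,\Gamma]$. In particular (1.4) holds. The case $\varepsilon=0$ follows from Theorem 1. Since $\mathcal A\le2$, we may assume $0<\varepsilon\le\varepsilon_n$ for a small dimensional constant $\varepsilon_n\le1/4$. By (4.1),
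$$Q\le\varepsilon\Gamma X. \tag{5.2}$$

*Step 1: a lower bound for $J$.* Define $q(t)\ge1/c_2$ by $G(1/q(t))=a(t)$. Since $a(t)-G(\rho_t)$ has mean zero,
$$J(t)=\int\big(p_t-q(t)\big)\big(a(t)-G(\rho_t)\big)\,d\sigma.$$
Because $G(s)/s$ is nondecreasing, $G(\rho_t)\le aq/p_t$ where $p_t\ge q$, and the reverse inequality holds where $p_t\le q$. Hence
$$J(t)\ge a(t)\int\frac{(p_t-q(t))^2}{p_t}\,d\sigma.$$
Also $\int_t^0\!\int p_\tau\,d\sigma\,d\tau=R-w(K_t)\le R$. The Cauchy–Schwarz inequality and (4.2) now give
$$\int_t^0\!\int|p_\tau-q(\tau)|\,d\sigma\,d\tau\le\sqrt{2RQ/\Gamma}\qquad\text{whenever }a(t)\ge\Gamma/2. \tag{5.3}$$

*Step 2: the support function.* The set $\{a\ge\Gamma/2\}$ has $da$-measure at least $\Gamma/4$. By (4.2), it contains a level $t$ with $\delta(K_t)\le4Q/\Gamma$. Using (3.1), (5.3), Lemma 7 and (5.2), we get
$$X\le X(K_t)+\sqrt{2RQ/\Gamma}\le C\sqrt{RQ/\Gamma}\le C\sqrt{\varepsilon RX}.$$
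Therefore
$$X\le C\varepsilon R,\qquad Q\le C\varepsilon^2\Gamma R. \tag{5.4}$$

*Step 3: the volume.* The measure $\sigma$ may have small support, so (5.4) alone does not bound the volume from below. The set $\{a\ge(1-2\varepsilon)\Gamma\}$ has $da$-measure at least $\varepsilon\Gamma$. By (4.2) and (5.4), it contains a level $t$ with
$$w(K_t)-v(K_t)\le\delta(K_t)\le C\varepsilon R.$$

Put $d=|t|/c_2$. Since $p_\tau\ge p_0\ge1/c_2$ everywhere on $\Sigma$, (3.1) gives $K_0\supset K_t+dW$. Thus $d\le R$, and the Brunn–Minkowski inequality gives
$$v(K_0)\ge v(K_t)+d.$$

For $\tau\ge t$ we have
$$(1-2\varepsilon)\Gamma\le G(1/q(\tau))\le\frac{\Gamma}{c_2\,q(\tau)},$$
so $q(\tau)\le(1+4\varepsilon)/c_2$. By (3.1), (5.3) and (5.4),
$$R\le w(K_t)+(1+4\varepsilon)d+C\varepsilon R.$$
Combining these estimates and writing $v=v(K_0)$, we obtain $0\le R-v\le C\varepsilon R$. If $\varepsilon_n$ is small enough, this also gives $R\le2v$.

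*Step 4: conclusion.* Translate $\Omega$ so that $X=\int|h_0-b|\,d\sigma$ for some $b$. Then $|b-R|\le X$, and so
$$\int|h_0-v|\,d\sigma\le2X+(R-v)\le C\varepsilon v.$$
Let $L$ be the convex hull of $K_0\cup vW$. By (2.2),
$$v(L)\le w(L)=\int\max(h_0,v)\,d\sigma\le(1+C\varepsilon)v.$$
Hence
$$|\Omega\,\triangle\,vW|=2|\Omega\setminus vW|\le2\big(|L|-|vW|\big)\le C\varepsilon|\Omega|.$$
This is the first estimate. If $g\equiv1$, then $G(s)=s^{n+1}/(n+1)$ and $\varepsilon\le(n+1)(1-c_1/c_2)$, which gives the second. ∎

## 6. Proof of Theorem 3

We construct $u$ with polytopal sublevel sets, and then read off $F$ from the equation. This is consistent provided that any two facets at the same level with the same value of $H(\nabla u)$ require the same value of $F$.

*Step 1: the polytopes.* For $\phi\in\mathbb R^4$ let
$$\Pi(\phi)=\{x\in\mathbb R^3:\ x_3\le\phi_1,\ \ |x_1|+\tfrac23x_3\le\phi_2,\ \ |x_1|+\tfrac13x_3\le\phi_3,\ \ |x_2|-x_3\le\phi_4\}.$$
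Let $W=\Pi(\mathbf 1)$, where $\mathbf 1=(1,1,1,1)$. This is a simple polytope with seven facets. Their normals, scaled to lie on $\Sigma$, are
$$(0,0,1),\qquad(\pm1,0,\tfrac23),\qquad(\pm1,0,\tfrac13),\qquad(0,\pm1,-1).$$
We say that they have type $k=1,2,3,4$, respectively. The measure $\sigma$ is concentrated on these seven points.

For $\phi$ in a small open cone $\mathcal U$ around $\mathbf 1$, the polytope $\Pi(\phi)$ has the same normal fan as $W$. Hence $h_{\Pi(\phi)}(\theta)$ is a linear function of $\phi\in\mathcal U$, for every $\theta$.

The section of $\Pi(\phi)$ at height $z\in[-\phi_4,\phi_1]$ is a rectangle with half-sides
$$\alpha(z)=\min(\phi_2-\tfrac23z,\ \phi_3-\tfrac13z),\qquad\beta(z)=\phi_4+z.$$
Put $z_0=3(\phi_2-\phi_3)$. Let $D_k(\phi)$ be the area of a facet of type $k$, divided by its value at $\phi=\mathbf 1$. Then
$$D_1=\tfrac32\alpha(\phi_1)\beta(\phi_1),\quad D_2=\tfrac23\int_{z_0}^{\phi_1}\beta,\quad D_3=2\int_{-\phi_4}^{z_0}\beta,\quad D_4=\tfrac6{11}\int_{-\phi_4}^{\phi_1}\alpha.$$
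These are quadratic forms in $\phi$, positive on $\mathcal U$. The Jacobian of $D=(D_1,\dots,D_4)$ at $\mathbf 1$ is
$$\mathcal L=\begin{pmatrix}-3/2&3&0&1/2\\ 4/3&-2&2&2/3\\ 0&6&-6&2\\ 2/11&6/11&6/11&8/11\end{pmatrix}.$$

*Step 2: a preliminary path.* Let $e=(2,1,0,0)$. Define $\psi:[0,2]\to\mathbb R^4$ by $\psi(0)=0$ and
$$\psi'(t)=\begin{cases}te+(1-t)(958,797,404,-1202),&0\le t\le1,\\ (2-t)\big(e+(t-1)(714,9,0,6)\big),&1\le t\le2.\end{cases}$$
Then $\psi(1)=(480,399,202,-601)$ and $\psi(2)=(600,401,202,-600)$. Consequently
$$(\mathcal L\psi(1))_3=-20>-22=(\mathcal L\psi(1))_4,\qquad\mathcal L\psi(2)=(3,\,2,\,-6,\,\tfrac{18}{11}). \tag{6.1}$$

Put $\gamma(t)=\sqrt{2t}\,\mathbf 1+\varepsilon\psi(t)$. For small $\varepsilon>0$ and $0<t\le2$,
$$\gamma(t)\in\mathcal U,\qquad\gamma_k'>0,\qquad\gamma_k''<0, \tag{6.2}$$
where second derivatives at $t=1$ are one-sided. Moreover,
$$\begin{aligned}&\gamma_1'>\gamma_2'>\gamma_3'>\gamma_4'\ \text{ on }(0,1),&\qquad&\gamma_1'>\gamma_2'>\gamma_3'=\gamma_4'\ \text{ at }t=1,\\ &\gamma_1'>\gamma_2'>\gamma_4'>\gamma_3'\ \text{ on }(1,2),&&\gamma'(2)=\tfrac12\mathbf 1.\end{aligned} \tag{6.3}$$

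Consider the open convex sets
$$\mathcal O_1=\{b\in(-\infty,0)^4:b_3<b_4\},\qquad\mathcal O_2=\{b\in\mathbb R^4:b_1<b_2<b_4<b_3<0\}.$$
For $j=1,2$, the formula for $\psi'$ shows that the one-sided values of $\gamma''(j)$ lie in $\mathcal O_j$. Also
$$D(\gamma(j))=2j\,\mathbf 1+\varepsilon\sqrt{2j}\,\mathcal L\psi(j)+O(\varepsilon^2),$$
so (6.1) gives $-D(\gamma(j))\in\mathcal O_j$ for small $\varepsilon$. Fix such an $\varepsilon$.

*Step 3: correction near $t=1$ and $t=2$.* For $j=1,2$, let $y$ be the local solution of
$$y''=-D(y),\qquad y(j)=\gamma(j),\qquad y'(j)=\gamma'(j).$$
Choose a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\kappa>0$, put $\chi(t)=\chi_0(\kappa\log|t-j|)$, with $\chi(j)=1$. Then
$$|t-j|\,|\chi'|+|t-j|^2|\chi''|=O(\kappa).$$

Let $\phi=\gamma+\chi(y-\gamma)$ where $|t-j|\le e^{-1/\kappa}$, and let $\phi=\gamma$ elsewhere in $[0,2]$. Since $y-\gamma=O(|t-j|^2)$ and $y'-\gamma'=O(|t-j|)$, on the modified interval we have
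$$\phi''=(1-\chi)\gamma''+\chi y''+O(\kappa).$$
For small $\kappa$ this lies in $\mathcal O_j$, because $\mathcal O_j$ is open and convex.

We also have $\phi'(j)=\gamma'(j)$, and $\phi-\gamma\to0$ in $C^1$ as $\kappa\to0$. It follows that, for small $\kappa$, the path $\phi$ satisfies (6.2) and (6.3). Indeed, the inequalities between first derivatives that are strict at $t=j$ persist by $C^1$ closeness, and the others follow by integrating $\phi''\in\mathcal O_j$ from $j$. In addition, $\phi$ is smooth on $(0,2]$, and
$$\phi''=-D(\phi)\qquad\text{near }t=1\text{ and near }t=2. \tag{6.4}$$

*Step 4: the nonlinearity.* Each function $s_k=1/\phi_k'$ is an increasing diffeomorphism of $(0,2]$ onto itself. Put
$$F_k(t)=\frac{s_k^3\,s_k'}{D_k(\phi)}=-\frac{s_k^5\,\phi_k''}{D_k(\phi)}>0.$$
As $t\to0$, we have $s_k\sim(2t)^{1/2}$, $-\phi_k''\sim(2t)^{-3/2}$ and $D_k(\phi)\sim2t$. Hence $F_k(t)\to1$.

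The four curves $\{(t,s_k(t)):0<t\le2\}$ are closed in $\mathbb R^2\setminus\{0\}$. By (6.3), they meet only at the two points $(1,s_3(1))$ and $(2,2)$. By (6.4), $F_k=s_k^5$ near those points.

Cover $\mathbb R^2\setminus\{0\}$ by small discs, and assign to each a function of $(t,s)$ as follows:

- the function $s^5$, on a disc around each of the two meeting points;
- the function $F_k(t)$, on discs in $\{0<t<2\}$ that meet only the $k$-th curve;
- the constant $1$, on discs that meet no curve.

A partition of unity gives a smooth positive function $\widetilde F$ on $\mathbb R^2\setminus\{0\}$ with $\widetilde F(t,s_k(t))=F_k(t)$ for every $k$. Near the origin, $\widetilde F$ is a convex combination of $1$ and the values $F_k(t)$. So it extends continuously by $\widetilde F(0,0)=1$. Set $F(t,s)=\widetilde F(t+2,s)$.

*Step 5: the solution.* Let $\overline\Omega=\Pi(\phi(2))$ and
$$u(x)=-2+\max_\theta\ \phi_k^{-1}\big((x\cdot\theta)_+\big).$$
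Here and below, $\theta$ runs over the seven facet normals and $k$ is the type of $\theta$. Each $\phi_k^{-1}$ is convex and increasing, so $u$ satisfies (1.1). Its minimum is $-2$, and $K_{t-2}=\Pi(\phi(t))$.

The support function of $\Pi(\phi)$ is linear in $\phi$, and $\phi'(2)=\frac12\mathbf 1$. Hence $p_0=\frac12h_W=\frac12$ on all of $\Sigma$. By (3.2), whose proof does not use the equation, condition (a) holds with $c=2$.

On the relative interior of the facet of $K_{t-2}$ with normal $\theta$, we have $\nabla u=s_k(t)\theta$. Also $S_{K_{t-2}}(\{\theta\})=D_k(\phi(t))\,\sigma(\{\theta\})$. The coarea formula and (2.4) give
$$\begin{aligned}\int_\Omega\zeta(\nabla u)F(u,H(\nabla u))\,dx&=3|W|\sum_\theta\sigma(\{\theta\})\int_0^2\zeta(s_k\theta)\,\frac{F_k\,D_k(\phi)}{s_k}\,dt\\&=3|W|\sum_\theta\sigma(\{\theta\})\int_0^2\zeta(s\theta)\,s^2\,ds=\int_{\partial u(\Omega)}\zeta\,d\mu_H.\end{aligned}$$
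Thus $u$ is a weak solution.

Finally, $-D(\phi(2))\in\mathcal O_2$, so the four area ratios $D_k(\phi(2))$ are distinct. For a Wulff shape they would all be equal. Hence $\overline\Omega$ is not a Wulff shape. ∎
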